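\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{bigtheo}{Theorem}
\newtheorem{theo}{Theorem}[subsection]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{hypo}[theo]{Hypothesis}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\newtheorem*{bigrema}{Remark}

\newcommand{\T}{\mathcal{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FP}{\mathbb{F}_p}
\newcommand{\pp}{\mathfrak{p}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
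\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}

\title[Pappas--Rapoport models as universal deformations]{Pappas--Rapoport models of Hilbert modular varieties are universal deformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be a totally real field and $p$ a prime such that all the completions of $F$ above $p$ have degree at least $3$. The ramification is arbitrary. We determine all deformations, in equal and mixed characteristic, of the Hilbert modular varieties of $F$ modulo $p$, regarded as abstract varieties. The Deligne--Pappas special fibre is rigid. The Pappas--Rapoport special fibre has a universal deformation ring, which is the splitting algebra of the Eisenstein polynomials of $F$ at $p$, and its universal deformation is the Pappas--Rapoport model. The proof rests on a vanishing theorem obtained from the partial Hasse invariants.

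\medskip
\noindent\textsc{R\'esum\'e.} Soit $F$ un corps totalement r\'eel dont les compl\'et\'es au-dessus de $p$ sont de degr\'e au moins $3$. On d\'etermine toutes les d\'eformations des vari\'et\'es de Hilbert de $F$ modulo $p$. La fibre sp\'eciale de Deligne--Pappas est rigide, et le mod\`ele de Pappas--Rapoport est la d\'eformation universelle de sa fibre sp\'eciale.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Locally symmetric varieties tend to have no moduli. This was proved by Calabi and Vesentini \cite{CV} for compact quotients of bounded symmetric domains without a one-dimensional factor. Irreducible quotients of a product of upper half planes were studied by Matsushima and Shimura \cite{MS}, and the cusps of Hilbert modular varieties by Freitag and Kiehl \cite{FK}. Rigidity is one explanation of the arithmetic nature of these varieties, since it forces them to be defined over number fields.

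In characteristic $p$ the question takes a stronger form: does the special fibre of a Shimura variety, with no additional structure, determine the integral model? For curves it does not, and Ihara \cite{Ih} was led to lift the curve together with a correspondence. In higher dimension the curvature arguments are no longer available. The usual substitutes need a lift modulo $p^2$, a large prime $p$, and a positivity of the cotangent bundle which fails on the rational curves of the special fibre.

The question is most pressing at ramified primes, where several models compete. For Hilbert modular varieties, the model of Deligne and Pappas \cite{DP} is then singular. Pappas and Rapoport \cite{PR} obtain a smooth model by enlarging the base, ordering the embeddings of the totally real field, and adding a filtration of the Hodge bundle (see also \cite{Sa}). Much is now known about the special fibres of such models. Partial Hasse invariants were defined by Reduzzi and Xiao \cite{RX}, and for any Pappas--Rapoport datum by Bijakowski and Hernandez \cite{BH1}. Diamond and Kassaei \cite{DK} used them to bound the weights of mod $p$ Hilbert modular forms. Stratifications and cycles are studied in \cite{BH2,SZ,vdH}. In all these works the larger base and the filtration are auxiliary choices. We show that, for Hilbert modular varieties, both are dictated by the special fibre. To our knowledge, the deformations of these special fibres had not been determined, even to first order.

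Let $F$ be a totally real field of degree $d$, let $k=\overline{\mathbb F}_p$ and $W=W(k)$. We can write
\[ O_F\otimes W=\prod_{\tau\in\T} W[T]/(E_\tau), \]
where $E_\tau$ is an Eisenstein polynomial of degree $e_\tau$. Let $R$ be the universal $W$-algebra over which we are given factorizations $E_\tau=\prod_{i=1}^{e_\tau}(T-x_{\tau,i})$. It is local, and free of rank $\prod_\tau e_\tau!$ over $W$. The Deligne--Pappas model $\YY$ lives over $W$, and the Pappas--Rapoport moduli problem makes sense over $R$, where it defines a smooth scheme $\XX$. Let $X$ and $Y$ be connected components of the special fibres of $\XX$ and $\YY$. By a \emph{deformation} of a $k$-variety we mean a flat lift to an Artinian local $W$-algebra with residue field $k$, together with an identification of its special fibre. Our main result is the following (see Theorems \ref{thmY} and \ref{thmX}).

\begin{bigtheo}
Assume that $[F_\pp:\QQ_p]\geq 3$ for every prime $\pp$ above $p$. Then the deformation functor of $Y$ is pro-represented by $W$, and that of $X$ is pro-represented by $R$. The universal deformations are given by $\YY$ and $\XX$.
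\end{bigtheo}

The prime $2$ and wild ramification are allowed. Here are some consequences (Corollary \ref{cor}). The space $H^1(X,T_X)$ has dimension $\sum_\tau(e_\tau-1)$, so infinitesimal rigidity fails exactly when $p$ ramifies. In that case $X$ does not lift modulo $p^2$. It lifts formally to the integers of a finite extension $K$ of $W[1/p]$ if and only if $K$ contains all the conjugates of $F$, and its lifts are then the $\prod_\tau e_\tau!$ models of Pappas and Rapoport. In particular the variety $X$ remembers a ramified extension of $W[1/p]$.

\begin{bigrema}
We do not treat primes of local degree $1$ or $2$, nor the other Pappas--Rapoport data of \cite{BH1}. Some hypothesis is to be expected. If $F$ is quadratic and $p$ ramifies, then $Y$ has isolated singular points, and one can order the two embeddings independently near each of them.
\end{bigrema}

The main step is to show that the universal abelian scheme extends to an arbitrary deformation. By Grothendieck--Messing theory, this follows from the next statement about the components $\omega_\tau$ of the Hodge bundle (see Theorem \ref{vanV}).

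\begin{bigtheo}
Under the same hypothesis, $H^i(X,\omega_\tau^\vee\otimes\omega_\tau^\vee)=0$ for $i=0,1$ and all $\tau\in\T$.
\end{bigtheo}

This cannot be checked on graded pieces, since several of them have nonzero $H^1$. The action of a uniformizer reduces it to a single line bundle. For that bundle we start from an idea of Mumford \cite{Mu} and Ramanujam \cite{Ra}, used with fractional divisors as in \cite{Ha}: a class which is killed by Frobenius produces a locally exact differential form. Here the class is only killed after allowing poles along the zero loci of the Hasse invariants. We bound these poles with the rational curves of Tian--Xiao \cite{TX} and Diamond--Kassaei \cite{DK}. The bound leaves only forms whose leading coefficient is constant in Serre--Tate coordinates, and such forms are not exact. It then remains to extend the filtration. This step is a global version of the simultaneous resolution of rational double points \cite{Ar}, and it is where $R$ appears.

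The first section recalls the models and proves that the zero loci of the partial Hasse invariants are connected. The second contains the vanishing theorem. Deformations are classified in the third.

\section{Hasse divisors}

\subsection{The models}

Let $\T$ be the set of ring homomorphisms $O_F\to k$, with its action of the Frobenius $\sigma$. Fix $\pi\in O_F$ which is a uniformizer at every prime above $p$. Sending $T$ to $\pi$ gives the decomposition of $O_F\otimes W$ used in the introduction. The following is assumed throughout. It implies $d\geq 3$.

\begin{hypo}\label{hyp}
We have $[F_\pp:\QQ_p]\geq 3$ for every prime $\pp$ above $p$.
\end{hypo}

Fix a fractional ideal $\mathfrak c$ prime to $p$, and a level prime to $p$ which is fine enough for representability. Let $\YY$ be the $W$-scheme classifying abelian schemes $A$ of dimension $d$ with an action of $O_F$, a polarization $A\otimes\mathfrak c\simeq A^\vee$ and a level structure. It is flat, with normal special fibre \cite{DP}. The sheaf $\HH=H^1_{dR}(A)$ is locally free of rank $2$ over $O_F\otimes\OO_\YY$. We have decompositions $\HH=\bigoplus\HH_\tau$ and $\omega_A=\bigoplus\omega_\tau$, where $\omega_\tau$ has rank $e_\tau$. The polarization identifies $\HH_\tau/\omega_\tau$ with $\omega_\tau^\vee$.

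\begin{defi}
Let $\XX$ be the $R$-scheme classifying points of $\YY$ together with, for each $\tau$, a filtration
\[ 0=\omega_\tau^{[0]}\subset\omega_\tau^{[1]}\subset\dots\subset\omega_\tau^{[e_\tau]}=\omega_\tau \]
in which $\omega_\tau^{[i]}$ is a subbundle of rank $i$ and $(\pi-x_{\tau,i})\,\omega_\tau^{[i]}\subset\omega_\tau^{[i-1]}$.
\end{defi}

\begin{prop}
The scheme $\XX$ is smooth over $R$, of relative dimension $d$.
\end{prop}

\begin{proof}
If $K$ is a finite extension of $W[1/p]$, a homomorphism $R\to O_K$ is an ordering of the roots of each $E_\tau$. The base change of $\XX$ is then a usual Pappas--Rapoport model, which is smooth of relative dimension $d$ \cite{RX,Sa}. The ring $R$ is reduced, being free over $W$ and generically \'etale. Any map from $R$ to a discrete valuation ring factors through $k$ or through some $O_K$. So $\XX$ is flat by the valuative criterion \cite[11.8.1]{EGA}, and its fibres are smooth.
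\end{proof}

Until the end of Section \ref{secvan}, we work on a connected component $X$ of $\XX\otimes_Rk$. All the $x_{\tau,i}$ vanish there.

\subsection{Partial Hasse invariants}

Let $\Theta$ be the set of pairs $\theta=(\tau,i)$ with $1\leq i\leq e_\tau$. If $i>1$, put $\theta-1=(\tau,i-1)$ and $n_\theta=1$. If $i=1$, put $\theta-1=(\sigma^{-1}\tau,e_\tau)$ and $n_\theta=p$. The cycles $\Theta_\pp$ of the permutation $\theta\mapsto\theta-1$ correspond to the primes $\pp$ above $p$. The length of $\Theta_\pp$ is $[F_\pp:\QQ_p]$, and the product of the $n_\theta$ over $\Theta_\pp$ is the cardinality of $O_F/\pp$.

The line bundle $\omega_\theta=\omega_\tau^{[i]}/\omega_\tau^{[i-1]}$ lies in $\HH_\theta=\pi^{-1}\omega_\tau^{[i-1]}/\omega_\tau^{[i-1]}$, where the inverse image is taken in $\HH_\tau$. There is a surjection $\HH_\theta\to\omega_{\theta-1}^{n_\theta}$. It is multiplication by $\pi$ if $i>1$, and division by $\pi^{e_\tau-1}$ followed by the Verschiebung if $i=1$. Its restriction to $\omega_\theta$ is the partial Hasse invariant $h_\theta$. Let $Z_\theta\subset X$ be the zero scheme of $h_\theta$.

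\begin{prop}[Reduzzi--Xiao {\cite[\S\S2--3]{RX}}]\label{RX}
\leavevmode
\begin{enumerate}
\item The bundle $\HH_\theta$ has rank $2$ and trivial determinant.
\item The $Z_\theta$ are smooth proper divisors with normal crossings. Their complement $U$ is the ordinary locus.
\item The sheaf $\Omega^1_X$ has a filtration whose graded pieces are the $\omega_\theta^2$, $\theta\in\Theta$.
\end{enumerate}
\end{prop}

The definition of $h_\theta$ and (1) give
\begin{equation}\label{rel}
\OO(Z_\theta)\simeq\omega_{\theta-1}^{n_\theta}\otimes\omega_\theta^{-1},\qquad
(\omega_{\theta-1}^{n_\theta}\otimes\omega_\theta)|_{Z_\theta}\simeq\OO_{Z_\theta}.
\end{equation}

We need to know the filtration in (3) over $U$. A tangent vector is a first order deformation of the flags $\omega_\tau^{[\bullet]}\subset\HH_\tau$, and one filters its $\tau$-component by the number of initial steps which do not move. Over $U$, the sheaf $\omega_A$ is invertible over $O_F\otimes\OO_U$ and $\omega_\tau^{[i]}=\pi^{e_\tau-i}\omega_\tau$. So under the Kodaira--Spencer isomorphism
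\[ \Omega^1_U\simeq\omega_A\otimes_{O_F\otimes\OO_U}\omega_{A^\vee}, \]
each step of the filtration is $\mathfrak a\,\Omega^1_U$ for an ideal $\mathfrak a$ of $O_F\otimes k$.

The \'etale quotients of $A[p]$ and $A^\vee[p]$ give an \'etale local system $\mathbb M$ of $O_F\otimes k$-modules on $U$, with finite monodromy, such that $\Omega^1_U=\OO_U\otimes_k\mathbb M$. By the above, the filtration comes from a filtration of $\mathbb M$. The completion of $U$ at a closed point is a formal torus, with Serre--Tate coordinates $t_1,\dots,t_d$. By Katz's computation of the Kodaira--Spencer map \cite[3.7.1]{Ka}, the stalk of $\mathbb M$ is the $k$-span of the forms $dt_i/t_i$.

\begin{lemm}\label{ST}
Let $v=\sum a_i\,t_i\,\partial/\partial t_i$ with $a_i\in k$, and let $f\in k[[t_1-1,\dots,t_d-1]]$. If $v(f)$ is constant, then it is zero.
\end{lemm}

\begin{proof}
The monomials in the $t_i$ with exponents between $0$ and $p-1$ form a basis over the subring of $p$-th powers. The operator $v$ is diagonal in this basis and kills $1$.
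\end{proof}

For $\kappa\in\ZZ^\Theta$, write $\omega^\kappa=\bigotimes\omega_\theta^{\kappa_\theta}$. The next lemma is in substance due to \cite{TX,DK}.

\begin{lemm}\label{curves}
Through each closed point of $Z_\theta$ there is a morphism $\mathbb P^1\to Z_\theta$ on which, for all $\kappa$, the degree of $\omega^\kappa$ is a fixed positive multiple of $n_\theta\kappa_\theta-\kappa_{\theta-1}$. If $n_\theta=1$, then $A$ is constant on this curve. In particular,
\[ H^0(Z_\theta,\omega^\kappa)=0\quad\text{if}\quad n_\theta\kappa_\theta<\kappa_{\theta-1}. \]
\end{lemm}

\begin{proof}
Let $\theta=(\tau,i)$ and $e=e_\tau$. If $i>1$, then $\pi$ kills the plane $\omega_\tau^{[i]}/\omega_\tau^{[i-2]}$ at the given point. We let $\omega_\tau^{[i-1]}$ run through its lines.

Let $i=1$ and $\tau'=\sigma^{-1}\tau$. Let $M=\bigoplus M_\tau$ be the crystalline $H^1$ of the given point. The filtrations lift to chains of lattices
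\[ pM_\tau=M_\tau^{[0]}\subset M_\tau^{[1]}\subset\dots\subset M_\tau^{[e]}=VM_{\sigma\tau}. \]
Put $\Lambda=\pi^{1-e}M_\tau^{[1]}$, so that $\Lambda\subset M_\tau\subset\pi^{-1}\Lambda$. The vanishing of $h_\theta$ means that $V\Lambda=M_{\tau'}^{[e-1]}$. Over the perfection of the projective line of $\pi^{-1}\Lambda/\Lambda$, replace $M_\tau$ by the universal lattice between $\Lambda$ and $\pi^{-1}\Lambda$. Change $M_\tau^{[0]}$ and $M_{\tau'}^{[e]}$ accordingly, and keep all the other lattices. These include $M_\tau^{[1]}$ and $M_{\tau'}^{[e-1]}$, because the local degree is greater than $1$.

Each step of the new chains is a line bundle killed by $\pi$, so we get a Dieudonn\'e module with a filtration of the required type. Its determinant over $O_F\otimes W$ has not changed, so the polarization is still perfect. By Dieudonn\'e theory over perfect rings \cite[\S6]{La}, it comes from an abelian scheme which is $p$-power isogenous to the constant one. We obtain a map from the perfection of $\mathbb P^1$ to $X$, and it factors through a finite stage. The bundles $\omega_\theta$ and $\omega_{\theta-1}$ have degrees $1$ and $-1/p$, and the others are trivial. The curve lies in $Z_\theta$, since $\OO(Z_\theta)$ has negative degree on it.
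\end{proof}

\subsection{Connectedness}

The map from $X$ to $\YY\otimes k$ is projective, and is an isomorphism over the ordinary locus of its image. This image is a connected component $Y$, and every component arises in this way. The minimal compactification $Y^*$ is normal and projective, and $Y^*\setminus Y$ is finite. On it, the Hasse invariant is a section of an ample line bundle and does not vanish at the cusps \cite{Ch}. Gluing $X$ to the ordinary locus of $Y^*$ gives a normal variety $X^*$ with $X^*\setminus X$ finite. In particular $H^0(X,\OO_X)=k$.

The $Z_\theta$ are Cartier divisors on $X^*$. Define $\QQ$-linear combinations $w_\theta$ of them by solving
\[ Z_\theta=n_\theta w_{\theta-1}-w_\theta\qquad(\theta\in\Theta). \]
For $\theta\in\Theta_\pp$, the divisor $w_\theta$ involves exactly the $Z_\eta$ with $\eta\in\Theta_\pp$, with positive coefficients. On $X$ it is $\QQ$-linearly equivalent to $\omega_\theta$. Some $\omega^\kappa$ is relatively ample over $Y$, because $X$ is closed in a flag bundle. Hence $X^*$ has an ample divisor of the form $H=\sum a_\theta w_\theta$.

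By \eqref{rel}, the product $(n_\theta w_{\theta-1}+w_\theta)Z_\theta$ is numerically zero, that is, $w_\theta^2=n_\theta^2w_{\theta-1}^2$. Going around a cycle gives $w_\theta^2=0$. Since $H^d>0$, the number $\prod w_\theta$ is nonzero. So the $w_\theta$ are numerically independent, and so are the $Z_\theta$. Moreover
\[ \prod_{\theta\in\Theta_\pp}Z_\theta=(|O_F/\pp|\pm1)\prod_{\theta\in\Theta_\pp}w_\theta, \]
so that $\prod_{\theta\in\Theta}Z_\theta\neq0$. In particular no $Z_\theta$ is empty, whence
\begin{equation}\label{neg}
H^0(X,\omega^\kappa)=0\quad\text{if $\kappa\neq0$ and $\kappa_\theta\leq0$ for all $\theta$.}
\end{equation}
Lemma \ref{curves} now gives $n_\theta a_\theta>a_{\theta-1}$. Thus all the $a_\theta$ are positive, and $\prod w_\theta>0$.

For $J\subset\Theta$, put $Z_J=\bigcap_{\theta\in J}Z_\theta$.

\begin{lemm}\label{prop}
Let $J\neq\emptyset$ and let $C$ be a component of $Z_J$. The intersection numbers of the $w_\theta$ on $C$ are a fixed positive multiple of those on $Z_J$. In particular $C$ meets $Z_\Theta$.
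\end{lemm}

\begin{proof}
Both systems of numbers are linear forms on the part of degree $d-|J|$ of the algebra with generators $w_\theta$ and relations $w_\theta^2=0$ ($\theta\in\Theta$) and $w_\theta=-n_\theta w_{\theta-1}$ ($\theta\in J$). This algebra is generated by $d-|J|$ elements of square zero, so that part has dimension at most one. Both forms are positive on $H^{d-|J|}$. For the last claim, apply this to $\prod_{\theta\notin J}Z_\theta$.
\end{proof}

We write $Z_\pp=\sum_{\theta\in\Theta_\pp}Z_\theta$.

\begin{prop}\label{conn}
\leavevmode
\begin{enumerate}
\item If $X'\to X$ is finite and surjective, with $X'$ normal and connected, then the inverse image of $Z_\pp$ is connected.
\item Each $Z_\theta$ is irreducible.
\item Every invertible function on $U$ is constant.
\end{enumerate}
\end{prop}

\begin{proof}
Let $P$ be an effective $\QQ$-Cartier divisor on an integral projective variety of dimension $r\geq2$ with ample class $H$. If $P\cdot C\cdot H^{r-2}>0$ for each irreducible component $C$ of $P$, then $P$ is connected. Indeed, two disjoint parts would be orthogonal and of positive square, contrary to the Hodge index theorem.

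(1) Extend $X'$ to a finite cover of $X^*$ by normalization, and use the pullback of $P=\sum_{\theta\in\Theta_\pp}a_\theta w_\theta$. There is $c>0$ such that $w_\theta w_\eta H^{d-2}=c/(a_\theta a_\eta)$ for $\theta\neq\eta$. So, for $\theta\in\Theta_\pp$,
\[ P\cdot Z_\theta\cdot H^{d-2}=c\,(|\Theta_\pp|-1)\Bigl(\frac{n_\theta}{a_{\theta-1}}-\frac1{a_\theta}\Bigr)>0. \]
We conclude by Lemma \ref{prop} and the projection formula.

(2) By Hypothesis \ref{hyp}, the indices $\theta,\theta-1,\theta-2$ are distinct. Therefore
\[ Z_{\theta-1}^2\,Z_\theta\,H^{d-3}=2n_{\theta-1}\,w_{\theta-2}\,w_{\theta-1}\,w_\theta\,H^{d-3}>0. \]
By Lemma \ref{prop}, the criterion applies to the restriction of $Z_{\theta-1}$ to any component of $Z_\theta$. So each component of $Z_\theta$ meets exactly one component of $Z_{\theta-1}$.

For $y\in Z_\Theta$, let $C_\theta(y)$ be the component of $Z_\theta$ through $y$. Going around the cycle, we see that the family $(C_\theta(y))_{\theta\in\Theta_\pp}$ is determined by any one of its members. By Lemma \ref{prop}, every component belongs to such a family. If members of two families meet, they meet in a point of $Z_\Theta$, and then the families are equal. Since $Z_\pp$ is connected, there is only one family.

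(3) The divisor of such a function on $X^*$ is a combination of the $Z_\theta$, by (2). It is numerically trivial, hence zero.
\end{proof}

\section{A vanishing theorem}\label{secvan}

\subsection{Frobenius and poles}

This subsection and the next prove the following result.

\begin{theo}\label{vanL}
If $\theta=(\tau,e_\tau)$, then $H^1(X,\omega_\theta^{-2})=0$.
\end{theo}

Let $\pp$ be the prime with $\theta\in\Theta_\pp$, and put $m=|\Theta_\pp|$ and $q=|O_F/\pp|$. We identify $\Theta_\pp$ with $\ZZ/m$, so that $\theta=0$ and $n_1=p$. Define $\nu_s$ for $s\in\ZZ$ by $\nu_0=1$ and $\nu_s=n_s\nu_{s-1}$. Then $\nu_{s+m}=q\nu_s$. Put
\[ z_s=\frac{Z_s}{\nu_s}=\frac{w_{s-1}}{\nu_{s-1}}-\frac{w_s}{\nu_s},\qquad
D=\frac{2q}{q-1}\sum_{s=1}^m z_s,\qquad
N=2\sum_{s=1}^{m-1}\Bigl(1-\frac sm\Bigr)z_s. \]
Let $\LL=\omega_0^{-2}$. The divisor $(q-1)D$ is integral, and \eqref{rel} gives an isomorphism $\LL^{q-1}\simeq\OO(-(q-1)D)$. Fix $\xi\in H^1(X,\LL)$, and let $\xi^{p^j}\in H^1(X,\LL^{p^j})$ be its iterated Frobenius pullbacks.

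\begin{lemm}\label{nilp}
For $j$ large, $\xi^{p^j}$ maps to zero in $H^1\bigl(X,\LL^{p^j}(\lceil p^jD\rceil-Z_\pp)\bigr)$.
\end{lemm}

\begin{proof}
Consider the algebra and the ideal
\[ \mathcal A=\bigoplus_{i\in\ZZ/(q-1)}\LL^i(\lfloor iD\rfloor),\qquad
\mathcal I=\bigoplus_{i\in\ZZ/(q-1)}\LL^i(\lceil iD\rceil-Z_\pp). \]
The scheme $X'=\Spec\mathcal A$ is a normal cyclic cover of $X$ \cite[\S3]{EV}. The zero set $Z'$ of $\mathcal I$ is the inverse image of $Z_\pp$. Since $\LL\subset\mathcal I$, it suffices to show that the Frobenius $\varphi$ is nilpotent on $H^1(X',\mathcal I)$.

This space has finite dimension. Indeed $\mathcal I$ is a vector bundle on the smooth variety $X$, whose complement in $X^*$ has codimension at least $3$ \cite[VIII, 2.3]{SGA}. So it suffices to show that $\varphi-1$ is injective on it. Let $\iota$ be the inclusion of $X'\setminus Z'$. We have the Artin--Schreier sequence of \'etale sheaves
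\[ 0\longrightarrow\iota_!\FP\longrightarrow\mathcal I\xrightarrow{\ \varphi-1\ }\mathcal I\longrightarrow0. \]
The group $H^1(X',\iota_!\FP)$ classifies $\FP$-torsors with a trivialization over $Z'$. Proposition \ref{conn}(1), applied to the components of such a torsor, shows that the torsor is trivial. Applied to the components of $X'$, it shows that the trivialization extends. So this group is zero.
\end{proof}

\begin{lemm}\label{poles}
For $j$ large, $\xi^{p^j}$ maps to zero in $H^1\bigl(X,\LL^{p^j}(\lfloor p^jN\rfloor)\bigr)$.
\end{lemm}

\begin{proof}
Take $j$ as in Lemma \ref{nilp}. Choose a minimal effective divisor $C\leq\lceil p^jD\rceil-Z_\pp$ such that $\xi^{p^j}$ maps to zero in $H^1(X,\LL^{p^j}(C))$. We show that $C\leq p^jN$.

For $s\in\ZZ$, let $\delta_sz_s$ and $u_sz_s$ be the parts of $p^jD$ and $p^jD-C$ supported on $Z_s$. Both sequences are multiplied by $q$ when $s$ increases by $m$. We have $0<u_s\leq\delta_s$, and $\delta_1=\dots=\delta_m=2p^jq/(q-1)$.

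Suppose that $u_s<\delta_s$, so that $Z_s$ occurs in $C$. By minimality, the map
\[ H^1(X,\LL^{p^j}(C-Z_s))\longrightarrow H^1(X,\LL^{p^j}(C)) \]
is not injective. So $\LL^{p^j}(C)$ has a nonzero section on $Z_s$. Its class is $C-p^jD$. On the curves of Lemma \ref{curves} in $Z_s$, the divisors $z_{s-1},z_s,z_{s+1}$ have degrees $1,-2,1$ up to a positive factor, and the other components of $Z_\pp$ have degree zero. Hence
\[ 2u_s\geq u_{s-1}+u_{s+1}\qquad\text{whenever }u_s<\delta_s. \]
The sequence $u$ is positive and grows exponentially, so it is not concave everywhere. Thus the periodic set $\Sigma=\{s:u_s=\delta_s\}$ is not empty.

Let $\ell$ be the sequence which agrees with $\delta$ on $m\ZZ$ and is affine in between. It is convex, and $\ell\leq\delta$. So $u-\ell$ is nonnegative on $\Sigma$ and concave between consecutive points of $\Sigma$. This gives $u\geq\ell$. For $1\leq s\leq m$, the coefficient of $z_s$ in $C$ is therefore at most $\delta_s-\ell_s=2p^j(1-s/m)$.
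\end{proof}

\subsection{Exact forms}

\begin{proof}[Proof of Theorem \ref{vanL}]
Suppose that $\xi\neq0$. Put $\LL_j=\LL^{p^j}(\lfloor p^jN\rfloor)$, and let $\xi_j\in H^1(X,\LL_j)$ be the image of $\xi^{p^j}$. Since $\nu_s\geq p$ for $s\geq1$, we have $\lfloor N\rfloor=0$ and $\xi_0=\xi$. By Lemma \ref{poles}, there is $j\geq1$ with $\xi_{j-1}\neq0$ and $\xi_j=0$.

The bundle $\LL^{p^j}$ is a Frobenius pullback, so it has a canonical connection $\nabla$. The $p$-th power map gives an exact sequence of abelian sheaves
\[ 0\longrightarrow\LL_{j-1}\longrightarrow\LL_j\longrightarrow\nabla\LL_j\longrightarrow0. \]
Hence $\nabla\LL_j$ has a nonzero global section $\alpha$. This is a rational section of $\Omega^1_X\otimes\LL^{p^j}$, regular outside $Z_1,\dots,Z_{m-1}$. Its pole along $Z_1$ has order at most
\[ \lfloor 2p^{j-1}(1-1/m)\rfloor+1\leq2p^{j-1}. \]
Take the smallest step of the filtration of $\Omega^1_X$ which contains $\alpha$. The image of $\alpha$ in the corresponding graded piece is a nonzero rational section $\beta$ of $\omega_\eta^2\otimes\LL^{p^j}$, for some $\eta\in\Theta$.

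\emph{We claim that $\beta$ does not vanish on $U$.} For $\gamma\in\Theta$, let $-c_\gamma$ be the order of $\beta$ along the prime divisor $Z_\gamma$. Then $c_1\leq2p^{j-1}$, and $c_\gamma\leq0$ if $\gamma=0$ or $\gamma\notin\Theta_\pp$. Using \eqref{rel}, write
\[ \omega_\eta^2\otimes\LL^{p^j}\Bigl(\sum c_\gamma Z_\gamma\Bigr)=\omega^\kappa. \]
As a section of $\omega^\kappa$, the element $\beta$ is regular, and nonzero on each $Z_\gamma$. By Lemma \ref{curves}, $n_\gamma\kappa_\gamma\geq\kappa_{\gamma-1}$ for all $\gamma$. Going around the cycles, we get $\kappa_\gamma\geq0$ for all $\gamma$. On a cycle other than $\Theta_\pp$, the effective divisor $\sum\kappa_\gamma w_\gamma$ equals $\sum c_\gamma Z_\gamma$, unless that cycle contains $\eta$. So $\kappa$ vanishes on every such cycle not containing $\eta$.

Put $b_s=\nu_s\kappa_s$ for $s\in\ZZ$. This sequence is nonnegative and nondecreasing, and $b_{s+m}=qb_s$. Consider the linear form $\lambda_t(\kappa)=b_t+\dots+b_{t+m-1}$. Its value on the weight of $\omega_s$ is $\nu_s$ for $t\leq s<t+m$. Its value on the weight of $\OO(Z_\gamma)$ is $(q-1)\nu_t$ for $\gamma=t$, and zero otherwise. If $\eta=0$ or $\eta\notin\Theta_\pp$, then
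\[ \lambda_0(\kappa)\leq2-2p^j+(q-1)c_0<0, \]
which is absurd. So we may take $1\leq\eta\leq m-1$, and then
\[ 2\nu_\eta\kappa_\eta\leq b_\eta+b_{\eta+1}\leq\lambda_1(\kappa)=2\nu_\eta-2p^jq+(q-1)p\,c_1\leq2\nu_\eta-2p^j. \]
The integer $\kappa_\eta$ is therefore zero. Then all the $b_s$ vanish, and $\kappa=0$. So $\beta$ is a nonzero section of $\omega^\kappa=\OO_X$, which proves the claim.

Now complete at a closed point of $U$. Let $\epsilon$ be a basis of $\LL$ there, such that $\epsilon^{q-1}$ is the given trivialization of $\LL^{q-1}$ over $U$. Let $\mu$ be a basis of the graded piece of $\mathbb M$ corresponding to $\eta$. We can write
\[ \alpha=df\otimes\epsilon^{p^j},\qquad\beta=g\,\mu\otimes\epsilon^{p^j}. \]
Since $\mathbb M$ has finite monodromy, a power of $g$ is the expansion of an invertible function on $U$. By Proposition \ref{conn}(3), $g$ is a nonzero constant. Choose a linear form on the stalk of $\mathbb M$ which kills the next smaller step of the filtration and sends $\mu$ to $1$. It is a vector field $v$ as in Lemma \ref{ST}, and $v(f)=g$. This contradicts that lemma.
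\end{proof}

\begin{rema}
The theorem is false for $\theta=(\tau,i)$ with $i<e_\tau$. In that case $\omega_\theta^{-2}(Z_{\theta+1})$ is trivial on $Z_{\theta+1}$ by \eqref{rel}, and has no section on $X$ by \eqref{neg}. So $H^1(X,\omega_\theta^{-2})\neq0$.
\end{rema}

\subsection{The Hodge bundle}

\begin{theo}\label{vanV}
For every $\tau\in\T$, the groups $H^0$ and $H^1$ of $\omega_\tau^\vee\otimes\omega_\tau^\vee$ vanish, both on $X$ and on $Y$.
\end{theo}

\begin{proof}
Fix $\tau$, and write $e=e_\tau$, $\omega_i=\omega_{(\tau,i)}$ and $Z_i=Z_{(\tau,i)}$. The bundle $\EE=\omega_\tau^\vee$ on $X$ has graded pieces $\omega_i^{-1}$. The nilpotent endomorphism $\pi$ of $\EE$ induces the maps $h_{(\tau,i)}:\omega_{i-1}^{-1}\to\omega_i^{-1}$, which are injective. So the kernel of $\pi$ is $\omega_e^{-1}$. Its cokernel $\mathcal Q$ is an extension of $\omega_1^{-1}$ and of the sheaves $\omega_i^{-1}|_{Z_i}$ for $2\leq i\leq e$.

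Let $\mathcal F$ be a vector bundle such that
\begin{equation}\label{kos}
H^0(X,\mathcal F\otimes\omega_e^{-1})=H^1(X,\mathcal F\otimes\omega_e^{-1})=H^0(X,\mathcal F\otimes\mathcal Q)=0.
\end{equation}
Then both maps $\mathcal F\otimes\EE\to\mathcal F\otimes\pi\EE\to\mathcal F\otimes\EE$ are injective on $H^0$ and $H^1$. Their composite is nilpotent, so $H^0$ and $H^1$ of $\mathcal F\otimes\EE$ vanish.

The bundle $\mathcal F=\omega_e^{-1}$ satisfies \eqref{kos}, by Theorem \ref{vanL}, \eqref{neg} and Lemma \ref{curves}. This gives the first two conditions of \eqref{kos} for $\mathcal F=\EE$. For the third, $\EE\otimes\omega_1^{-1}$ has no section by \eqref{neg}. For $i\geq2$, the bundle $\EE$ is trivial on the curves covering $Z_i$, while $\omega_i^{-1}$ has negative degree. So $\EE\otimes\omega_i^{-1}$ has no section on $Z_i$. This proves the theorem on $X$.

The map $X\to Y$ is proper and birational, and $Y$ is normal. So pullback is injective on $H^0$ and $H^1$ of any vector bundle on $Y$.
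\end{proof}

\section{Deformations}

In this section $S$ is an Artinian local $W$-algebra with residue field $k$. We argue by induction on its length. If $S\neq k$, we choose an ideal $I\simeq k$ and put $S_0=S/I$.

\subsection{The abelian scheme}

\begin{prop}\label{ab}
Let $\mathfrak Z$ be a deformation over $S$ of $X$ or of $Y$. The natural map from its special fibre to $\YY$ extends uniquely to a $W$-morphism $\mathfrak Z\to\YY$.
\end{prop}

\begin{proof}
By induction we have a unique abelian scheme $A_0$, with its structures, over $\mathfrak Z\otimes S_0$. Give $I\OO_{\mathfrak Z}$ the trivial divided powers, and let $\widetilde\HH=\bigoplus\widetilde\HH_\tau$ be the value on $\mathfrak Z$ of the crystal of $A_0$. By Serre--Tate and Grothendieck--Messing theory \cite[V]{Me}, lifting $A_0$ with its structures amounts to lifting each $\omega_{A_0,\tau}$ to a subbundle $\widetilde\omega_\tau\subset\widetilde\HH_\tau$ which is stable under $\pi$ and isotropic.

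Ignore these two conditions at first. The local lifts form a torsor under the bundle $\Hom(\omega_\tau,\HH_\tau/\omega_\tau)\simeq\omega_\tau^\vee\otimes\omega_\tau^\vee$ on the special fibre. By Theorem \ref{vanV}, there is exactly one global lift $\widetilde\omega_\tau$. The map $\pi:\widetilde\omega_\tau\to\widetilde\HH_\tau/\widetilde\omega_\tau$ and the pairing on $\widetilde\omega_\tau$ both vanish modulo $I$. So they define global sections of the same bundle, and are zero.
\end{proof}

A morphism between two deformations of a variety is an isomorphism, by flatness. We obtain the first half of the main theorem.

\begin{theo}\label{thmY}
Every deformation of $Y$ over $S$ is uniquely isomorphic to the component of $\YY\otimes_WS$ supported on $Y$.
\end{theo}

\subsection{The filtration}

Fix $\tau$, and write again $e$, $\omega_i$ and $Z_i$ for $e_\tau$, $\omega_{(\tau,i)}$ and $Z_{(\tau,i)}$. Let $\mathfrak g$ be the sheaf $\End(\omega_\tau)$ on $X$. Let $\mathfrak g_r$ be the subsheaf of endomorphisms which send each $\omega_\tau^{[i]}$ into $\omega_\tau^{[i+r]}$. Put $\mathfrak b=\mathfrak g_0$ and $\mathfrak n=\mathfrak g_{-1}$. Then $\pi$ is a section of $\mathfrak n$, and $\mathfrak b/\mathfrak n=\OO_X^e$.

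\begin{lemm}\label{flag}
The map $\ad\pi:\mathfrak g/\mathfrak b\to\mathfrak g/\mathfrak n$ is injective. If $\mathcal C$ is its cokernel, then the map
\[ k^e=H^0(X,\mathfrak b/\mathfrak n)\longrightarrow H^0(X,\mathcal C) \]
is an isomorphism.
\end{lemm}

\begin{proof}
For $0\leq r<e$, we have $\mathfrak g_r/\mathfrak g_{r-1}=\bigoplus_{i=1}^{e-r}\Hom(\omega_i,\omega_{i+r})$. Composition with $\pi^r$ identifies the $i$-th summand with the ideal
\[ \mathcal J_{i,r}=\OO(-Z_{i+1}-\dots-Z_{i+r}). \]
On graded pieces, $\ad\pi$ becomes
\[ \bigoplus_{i=1}^{e-r-1}\mathcal J_{i,r+1}\longrightarrow\bigoplus_{i=1}^{e-r}\mathcal J_{i,r},\qquad(u_i)\longmapsto(u_i-u_{i-1}), \]
with $u_0=u_{e-r}=0$. These maps are injective. So $\ad\pi$ is injective, and $\mathcal C$ is filtered by their cokernels $\mathcal C_r$, with $\mathcal C_0$ as first step.

If we forget the first coordinate of the target, the map becomes triangular. Its diagonal entries are, up to sign, the inclusions $\mathcal J_{i-1,r+1}\subset\mathcal J_{i,r}$. Hence $\mathcal C_r$ is an extension of $\mathcal J_{1,r}$ and of the sheaves $\mathcal J_{i,r}|_{Z_i}$ for $2\leq i\leq e-r$.

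For $r\geq1$, none of these has a nonzero section. The first is a proper ideal, and Lemma \ref{curves} applies to $\mathcal J_{i,r}\simeq\omega_i^{-1}\otimes\omega_{i+r}$ on $Z_i$. For $r=0$ we get $\OO_X$ and the $\OO_{Z_i}$. Since the $Z_i$ are irreducible, $H^0(X,\mathcal C)=H^0(X,\mathcal C_0)$ has dimension at most $e$.

Finally, suppose that $(c_i)\in k^e$ is locally of the form $(u_i-u_{i-1})$. Then $u_i=c_1+\dots+c_i$ is a constant vanishing on $Z_{i+1}$. So all the $u_i$ and $c_i$ are zero.
\end{proof}

\begin{theo}\label{thmX}
Let $\mathfrak X$ be a deformation of $X$ over $S$. There is a unique pair consisting of a $W$-homomorphism $R\to S$ and an isomorphism of deformations between $\mathfrak X$ and the component of $\XX\otimes_RS$ supported on $X$.
\end{theo}

\begin{proof}
Proposition \ref{ab} gives a unique abelian scheme over $\mathfrak X$, with Hodge bundle $\bigoplus\widetilde\omega_\tau$. Fix $\tau$. We must show that there is a unique pair, consisting of elements $x_1,\dots,x_e$ of the maximal ideal of $S$ and of a lift $\widetilde\omega_\tau^{[\bullet]}$ of the filtration, such that
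\begin{equation}\label{eig}
(\pi-x_i)\,\widetilde\omega_\tau^{[i]}\subset\widetilde\omega_\tau^{[i-1]}\qquad(1\leq i\leq e).
\end{equation}
We must also check that $E_\tau=\prod(T-x_i)$.

By induction there is a unique solution of \eqref{eig} over $S_0$. Lift its scalars to $x\in S^e$, and lift its filtration locally on $\mathfrak X$. Let $\widetilde{\mathfrak n}\subset\widetilde{\mathfrak b}$ be the corresponding lifts of $\mathfrak n\subset\mathfrak b$, and view $x$ as a section of $\widetilde{\mathfrak b}/\widetilde{\mathfrak n}$. Condition \eqref{eig} says that $\pi-x$ is zero in $\End(\widetilde\omega_\tau)/\widetilde{\mathfrak n}$. This element vanishes modulo $I$, so it is a local section of $I\otimes\mathfrak g/\mathfrak n$.

The local lifts of the filtration form a torsor under $I\otimes\mathfrak g/\mathfrak b$. Moving the lift by $u$ changes our section by $[\pi,u]$. We thus get a well-defined global class
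\[ o(x)\in I\otimes H^0(X,\mathcal C). \]
It vanishes if and only if \eqref{eig} can be solved locally with these scalars. Since $\ad\pi$ is injective, the local solutions are then unique, and they glue. For $c\in I^e$ we have $o(x+c)=o(x)-c$. By Lemma \ref{flag}, exactly one choice of $x$ satisfies $o(x)=0$.

The characteristic polynomial of $\pi$ on $\widetilde\omega_\tau$ is now $\prod(T-x_i)$. Near an ordinary point, $\widetilde\omega_\tau$ is generated by one element over $\OO_{\mathfrak X}[T]/(E_\tau)$, by Nakayama's lemma. Comparing ranks, it is free of rank one over this ring. So the characteristic polynomial is $E_\tau$.
\end{proof}

\subsection{Consequences}

\begin{coro}\label{cor}
\leavevmode
\begin{enumerate}
\item The equal characteristic deformation ring of $X$ is the tensor product, over $\tau\in\T$, of the quotients of $k[x_1,\dots,x_{e_\tau}]$ by the elementary symmetric polynomials. In particular $\dim H^1(X,T_X)=\sum_\tau(e_\tau-1)$.
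\item The variety $X$ lifts to $W/p^2$ if and only if $p$ is unramified in $F$.
\item Let $K$ be a finite extension of $W[1/p]$. Then $X$ has a formal lift over $O_K$ if and only if $F\otimes K\simeq K^d$. In that case it has exactly $\prod_\tau e_\tau!$ lifts up to isomorphism of deformations, namely the completions of the Pappas--Rapoport models.
\item Every deformation of the projective variety $Y^*$ over an Artinian local $k$-algebra is trivial.
\end{enumerate}
\end{coro}

\begin{proof}
The ring in (1) is $R/p$, since $E_\tau\equiv T^{e_\tau}$ modulo $p$. Its tangent space is cut out by one linear equation for each $\tau$. For (2), an Eisenstein polynomial of degree at least $2$ has no root in $W/p^2$. For (3), a homomorphism $R\to O_K$ is an ordering of the roots of each $E_\tau$ in $K$.

For (4), the local rings of $Y^*$ at the cusps have depth at least $2$. By induction on the length of the base, the structure sheaf of a deformation of $Y^*$ is therefore the direct image of its restriction to $Y$. This restriction is trivial by Theorem \ref{thmY}.
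\end{proof}

\end{document}
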